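\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{ques}[thm]{Question}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb N}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\C}{\mathcal C}
\newcommand{\F}{\mathcal F}
\newcommand{\G}{\mathcal G}

\begin{document}
\title[Products of $k$ infinite sets]{Products of $k$ infinite sets in dense subsets of groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be a countably infinite amenable group and $k\ge2$. We prove that every subset of $G$ with upper density greater than $1-1/k!$ along a two-sided F\o lner sequence contains a product of $k$ infinite sets. For a set of any positive upper density, such a product is covered by at most $k!$ translates of the set. The first statement also holds in all countably infinite groups, with density measured along a random walk. These results come from a sharp density criterion for a $k$-partite hypergraph to contain a Cartesian product of $k$ infinite sets. They give a partial answer to a question of Kra, Moreira, Richter and Robertson.
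\end{abstract}

\maketitle

\section{Introduction}
In this paper $G$ is a countably infinite group with identity $e$, and $k\ge2$ is an integer. A \textbf{$k$-fold product set} is a set
$$B_1B_2\cdots B_k=\{b_1b_2\cdots b_k:b_j\in B_j\}$$
with all $B_j\subset G$ infinite. A \textbf{two-sided F\o lner sequence} is a sequence $\Phi=(\Phi_N)$ of nonempty finite subsets of $G$ such that $|g\Phi_Nh\triangle\Phi_N|/|\Phi_N|\to0$ for all $g,h\in G$. One exists if and only if $G$ is amenable. The upper density of $A\subset G$ along $\Phi$ is $\overline d_\Phi(A)=\limsup_N|A\cap\Phi_N|/|\Phi_N|$.

Erd\H os conjectured that every set of natural numbers with positive density contains a sum of two infinite sets. Di Nasso, Goldbring, Jin, Leth, Lupini and Mahlburg \cite{DG} proved this for density greater than $1/2$. For any positive density they found such a sum in the union of the set and one translate, and they extended both results to amenable groups. Moreira, Richter and Robertson \cite{MRR} proved the conjecture, together with its version for two-sided F\o lner sequences in amenable groups. Sums of $k$ infinite sets were found in $\N$ by Kra, Moreira, Richter and Robertson \cite{K1}. Recently they were found in all countably infinite abelian groups by Li and Su \cite{LS} and, independently, by Ackelsberg, Jamneshan and Shalom \cite{AJS}. For ordered products of two elements in non-abelian groups, see \cite{CM}.

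The following question was asked in \cite[Section 8]{K1}. Its case $k=3$ is \cite[Question 5.19]{K2}, and the general case is posed again in \cite{AJS}.

\begin{ques}\label{q}
Let $\Phi$ be a two-sided F\o lner sequence in $G$. Does every $A\subset G$ with $\overline d_\Phi(A)>0$ contain a $k$-fold product set?
\end{ques}

We do not settle Question \ref{q} in full. We answer it, for every $k$ and every amenable group, when the density is large. For arbitrary positive density we answer it up to translates. We know of no earlier result of either kind that covers all $k$ and all amenable groups.

\begin{thm}\label{thm-A}
Let $\Phi$ be a two-sided F\o lner sequence in $G$ and $A\subset G$. If $\overline d_\Phi(A)>1-1/k!$, then $A$ contains a $k$-fold product set. More generally, the same conclusion holds if there is a nonzero almost periodic function $w\ge0$ on $G$ with
$$\limsup_{N\to\infty}\frac{\sum_{g\in A\cap\Phi_N}w(g)}{\sum_{g\in\Phi_N}w(g)}>1-\frac1{k!}.$$
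\end{thm}

The second statement applies to some sets of arbitrarily small density, such as those which fill most of a coset of a finite index subgroup.

The factors of an element of $B_1\cdots B_k$ may occur in the enumerations of the $B_j$ in any of $k!$ relative orders. Let $\Sigma_k$ be the set of words which list $1,\dots,k$ without repetition. The \textbf{order} of $(n_1,\dots,n_k)\in\N^k$ is the word $(j_1,\dots,j_k)\in\Sigma_k$ such that
$$kn_{j_1}+j_1>kn_{j_2}+j_2>\cdots>kn_{j_k}+j_k.$$
Thus the indices $j$ are listed by decreasing $n_j$, with a fixed rule for ties.

\begin{thm}\label{thm-B}
Let $\Phi$ be a two-sided F\o lner sequence in $G$ and let $\delta=\overline d_\Phi(A)>0$. There are injective sequences $(b_{j,n})_{n\in\N}$ in $G$, $1\le j\le k$, and elements $g_\sigma,h_\sigma\in G$, $\sigma\in\Sigma_k$, such that
\begin{itemize}
\item[(1)] $b_{1,n_1}\cdots b_{k,n_k}\in g_\sigma Ah_\sigma$ whenever $(n_1,\dots,n_k)$ has order $\sigma$;
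\item[(2)] $g_\sigma=h_\sigma=e$ for at least $\delta k!$ words $\sigma$.
\end{itemize}
In particular, a $k$-fold product set is covered by $A$ and at most $k!-1$ two-sided translates of $A$.
\end{thm}

For $k=2$, the density $1/2$ and the number of translates are those of \cite{DG}. The first part of Theorem \ref{thm-A} has a version without amenability.

\begin{thm}\label{thm-C}
Let $\nu$ be a probability measure on $G$ whose support generates an infinite subgroup. If $A\subset G$ satisfies
$$\limsup_{N\to\infty}\frac1N\sum_{n=1}^N\nu^{*n}(A)>1-\frac1{k!},$$
then $A$ contains a $k$-fold product set.
\end{thm}

These theorems rest on a statement which involves no group. A \textbf{mean} on a set $V$ is a positive unital linear functional $m$ on $\ell^\infty(V)$. We write $m(H)$ for $m(1_H)$, and call $m$ \textbf{diffuse} if it vanishes on finite sets. Let $m_1,\dots,m_k$ be diffuse means on countably infinite sets $V_1,\dots,V_k$. For $\sigma=(j_1,\dots,j_k)\in\Sigma_k$, let $m_\sigma$ be the mean on $V_1\times\cdots\times V_k$ which applies $m_{j_1}$ in the variable $x_{j_1}$ first, then $m_{j_2}$ in the variable $x_{j_2}$, and so on. Fubini's theorem fails for means, so these $k!$ means are different in general.

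\begin{thm}\label{thm-D}
If $H\subset V_1\times\cdots\times V_k$ satisfies
\begin{equation}\label{e-crit}
\sum_{\sigma\in\Sigma_k}\bigl(1-m_\sigma(H)\bigr)<1,
\end{equation}
then there are infinite sets $B_j\subset V_j$ with $B_1\times\cdots\times B_k\subset H$.
\end{thm}

\begin{rem}
Theorem \ref{thm-D} is sharp for every $k$. Let $V_j=\N$ and let each $m_j$ be a Banach limit. Choose a bijection $r\mapsto\sigma_r$ from $\mathbb Z/k!\mathbb Z$ to $\Sigma_k$. Let $H$ consist of the tuples $(x_1,\dots,x_k)$ whose order is not $\sigma_{x_1\bmod k!}$. The tuples of order $\sigma$ have $m_\sigma$-measure one, so $m_\sigma(H)=1-1/k!$ for every $\sigma$. Given infinite sets $B_j$, choose a residue class $r$ containing infinitely many elements of $B_1$. Some tuple in $B_1\times\cdots\times B_k$ has $x_1$ in this class and has order $\sigma_r$. This tuple is not in $H$.
\end{rem}

Theorem \ref{thm-D} is a consequence of the following Ramsey theorem with prescribed marginals.

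\begin{thm}\label{thm-E}
Let $C$ be a finite set and $f:V_1\times\cdots\times V_k\to C$. There is a probability measure $\lambda$ on $C^{\Sigma_k}$ with the following properties.
\begin{itemize}
\item[(1)] $\lambda(\{c:c(\sigma)=a\})=m_\sigma(f^{-1}(a))$ for all $\sigma\in\Sigma_k$ and $a\in C$.
\item[(2)] If $\lambda(\{c\})>0$, then there are injective sequences $(b_{j,n})_{n\in\N}$ in $V_j$ such that $f(b_{1,n_1},\dots,b_{k,n_k})=c(\sigma)$ whenever $(n_1,\dots,n_k)$ has order $\sigma$.
\end{itemize}
\end{thm}

The proof has parallels with that of the lower bound for sequence entropy of Liu, Wang and Xu \cite{LWX}. They show that correlations between independent points pass through a small factor \cite[Lemma 4.4]{LWX}. They then use an estimate which depends only on marginals, and so holds in every joining \cite[Claim 4.6]{LWX}. Finally they choose group elements one at a time, each meeting many constraints at once \cite[Proposition 3.1]{LWX}. Our counterparts of these steps are Lemma \ref{lem-key}, the union bound behind \eqref{e-crit}, and Proposition \ref{p-1}.

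The main new point is Proposition \ref{p-2}. It joins the $k!$ iterated means so that each variable is a limit along its own mean, conditionally on all the others. The selection argument is related to Bergelson's intersectivity lemma \cite{Be} and to the use of Erd\H os cubes in \cite{K1}. Conditional independence over faces is a familiar tool for exchangeable arrays and hypergraph limits \cite{Al,ES,T}.

Section 2 collects the probabilistic notions we need. Theorems \ref{thm-E} and \ref{thm-D} are proved in Section 3, Theorems \ref{thm-A} and \ref{thm-B} in Section 4, and Theorem \ref{thm-C} in Section 5. Appendix A contains the proof of Lemma \ref{lem-key}.

\section{Preliminary}
All $\sigma$-algebras lie in probability spaces and are taken modulo null sets. They need not be countably generated. An embedding of one $\sigma$-algebra into another is a unital $*$-homomorphism between their $L^\infty$ algebras which preserves integrals. We write $\A\perp\B\mid\C$ for conditional independence. If $\C\subset\A$ and $\C\subset\B$, this holds exactly when $\E(b|\A)$ is $\C$-measurable for all $b\in L^\infty(\B)$.

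\subsection{Relative products}
Suppose $\C$ is embedded in both $\A$ and $\B$. Then $\A$ and $\B$ can be embedded in one probability space so that the two copies of $\C$ coincide and $\A\perp\B\mid\C$. The $\sigma$-algebra $\A\vee\B$ is unique up to isomorphism, since
$$\E(ab)=\E\bigl(\E(a|\C)\,\E(b|\C)\bigr),\qquad a\in L^\infty(\A),\ b\in L^\infty(\B).$$
It is called the relative product of $\A$ and $\B$ over $\C$; see \cite[\S458]{Fr}.

\subsection{Limits along a mean}
Let $m$ be a mean on a countable set $V$. Write $\ell^\infty(V,\A)$ for the commutative $C^*$-algebra of bounded functions $\varphi:V\to L^\infty(\A)$. The map $\varphi\mapsto m(v\mapsto\E\varphi(v))$ is a state on it. By the Gelfand and Riesz representation theorems, there are a $\sigma$-algebra $\A^m$ and a unital $*$-homomorphism
$$L:\ell^\infty(V,\A)\to L^\infty(\A^m)$$
whose range generates $\A^m$ and which satisfies
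\begin{equation}\label{e-L}
\E L\varphi=m\bigl(v\mapsto\E\varphi(v)\bigr).
\end{equation}
The pair $(\A^m,L)$ is unique up to isomorphism. The constant functions embed $\A$ in $\A^m$. Applying \eqref{e-L} to $|\varphi|^2$ gives
\begin{equation}\label{e-norm}
\|L\varphi\|_2\le\sup_{v\in V}\|\varphi(v)\|_2.
\end{equation}
If $\B\subset\A$, then $L(\ell^\infty(V,\B))$ generates a copy of $\B^m$ in $\A^m$, and
\begin{equation}\label{e-cond}
\E(L\varphi\,|\,\B^m)=L\bigl(v\mapsto\E(\varphi(v)|\B)\bigr).
\end{equation}
Indeed, by \eqref{e-L} the two sides have the same integral against $L\psi$ for every $\psi\in\ell^\infty(V,\B)$.

\subsection{Markov families}
Let $P$ be a finite partially ordered set. An enumeration of $P$ is \textbf{admissible} if $q$ precedes $p$ whenever $q<p$. Let $(\A_p)_{p\in P}$ be $\sigma$-algebras with $\A_q\subset\A_p$ for $q<p$. Put $\A_{<p}=\bigvee_{q<p}\A_q$, an empty join being trivial.

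\begin{defn}
The family $(\A_p)$ is \textbf{Markov} if, for some admissible enumeration $p_1,\dots,p_n$ of $P$,
\begin{equation}\label{e-markov}
\A_{p_i}\perp\A_{p_1}\vee\cdots\vee\A_{p_{i-1}}\mid\A_{<p_i},\qquad1\le i\le n.
\end{equation}
\end{defn}

\begin{lem}\label{lem-markov}
Let $(\A_p)$ be a Markov family.
\begin{itemize}
\item[(1)] Condition \eqref{e-markov} holds for every admissible enumeration. In particular, the restriction of the family to a downward closed subset of $P$ is Markov.
\item[(2)] Let $(\A'_p)$ be another Markov family. Let $\theta_p:\A_p\to\A'_p$ be isomorphisms such that $\theta_p$ extends $\theta_q$ whenever $q<p$. Then the $\theta_p$ extend to an isomorphism from $\bigvee_p\A_p$ to $\bigvee_p\A'_p$.
\end{itemize}
\end{lem}

\begin{proof}
(1) Any two admissible enumerations are connected by exchanges of consecutive incomparable elements. Let $p,q$ be such a pair, and let $\G$ be the join of the $\sigma$-algebras preceding them. Then $\G$ contains $\A_{<p}$ and $\A_{<q}$. The two conditions \eqref{e-markov} for $p$ and $q$ are together equivalent to
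$$\E(ab|\G)=\E(a|\A_{<p})\,\E(b|\A_{<q}),\qquad a\in L^\infty(\A_p),\ b\in L^\infty(\A_q).$$
This is symmetric in $p$ and $q$, and the other conditions are not affected by the exchange.

(2) Use induction along an admissible enumeration. In both families, the join of the first $i$ members is the relative product, over the $\sigma$-algebra indexed by $<p_i$, of the $i$-th member and the join of the first $i-1$ members.
\end{proof}

\section{Proof of Theorem \ref{thm-E} and Theorem \ref{thm-D}}
Write $[k]=\{1,\dots,k\}$, and fix the sets $V_j$ and the diffuse means $m_j$. We first give a criterion for the conclusion of Theorem \ref{thm-E} (Proposition \ref{p-1}), and then verify it (Proposition \ref{p-2}).

\begin{defn}
A \textbf{limit system} consists of $\sigma$-algebras $\F_S$, $S\subset[k]$, in one probability space, increasing with $S$, and unital $*$-homomorphisms
$$L_j:\ell^\infty(V_j,\F_{[k]\setminus\{j\}})\to L^\infty(\F_{[k]}),\qquad j\in[k],$$
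such that
\begin{itemize}
\item[(L1)] $\E L_j\varphi=m_j(v\mapsto\E\varphi(v))$;
\item[(L2)] $L_j\varphi=h$ if $\varphi(v)=h$ for all $v$;
\item[(L3)] if $j\notin S$ and every $\varphi(v)$ is $\F_S$-measurable, then $L_j\varphi$ is $\F_{S\cup\{j\}}$-measurable.
\end{itemize}
\end{defn}

\begin{prop}\label{p-1}
If a limit system exists, then the conclusion of Theorem \ref{thm-E} holds for every $f$.
\end{prop}

\begin{proof}
In this proof a word is a sequence of distinct elements of $[k]$, possibly empty. Let $\tau$ be a word with set of letters $S$, and let $v\in\prod_{i\notin S}V_i$. We define a $C$-valued, $\F_S$-measurable random variable $f_\tau(v)$ by induction on the length of $\tau$. For the empty word it is the constant $f(v)$. For $j\notin S$ and $v\in\prod_{i\notin S\cup\{j\}}V_i$, put
\begin{equation}\label{e-def}
1_{\{f_{\tau j}(v)=a\}}=L_j\bigl(g\mapsto1_{\{f_\tau(g,v)=a\}}\bigr),\qquad a\in C,
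\end{equation}
where $g$ occupies the coordinate $j$. Since $L_j$ is a unital $*$-homomorphism, the right sides are the indicator functions of a partition. They are $\F_{S\cup\{j\}}$-measurable by (L3).

For $\sigma\in\Sigma_k$ no variable is left, and we write $f_\sigma$. Let $\lambda$ be the law of $(f_\sigma)_{\sigma\in\Sigma_k}$. Applying (L1) $k$ times gives $\PP(f_\sigma=a)=m_\sigma(f^{-1}(a))$. This is property (1).

Now fix $c$ with $\lambda(\{c\})>0$. We choose the elements $b_{j,n}$ by increasing value of $kn+j$. Suppose that finitely many have been chosen. Let $v$ be a tuple of chosen elements, one from $V_i$ for each $i\notin S$. Denote by $o(v)$ the word which lists these indices $i$ from the most recently chosen element to the earliest. Put
$$E=\bigcap_\tau\bigcap_v\bigl\{f_\tau(v)=c(\tau o(v))\bigr\}.$$
Here $\tau$ runs over all words, and $v$ over all tuples of chosen elements indexed by the letters missing from $\tau$. We shall keep $\PP(E)>0$. Before any element is chosen, only the words in $\Sigma_k$ contribute, so $\PP(E)=\lambda(\{c\})>0$.

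Suppose that the next element must be taken from $V_j$. If we choose a new element $g\in V_j$, then $E$ is replaced by $E\cap D_g$, where
$$D_g=\bigcap_{\tau}\bigcap_v\bigl\{f_\tau(g,v)=c(\tau j\,o(v))\bigr\}.$$
Now $\tau$ runs over the words without the letter $j$, and $v$ over the tuples of previously chosen elements indexed by the letters missing from $\tau j$. This formula defines $D_g\in\F_{[k]\setminus\{j\}}$ for every $g\in V_j$. The intersection is finite and $L_j$ is multiplicative. So \eqref{e-def} gives $L_j(g\mapsto1_{D_g})=1_D$, where
$$D=\bigcap_{\tau}\bigcap_v\bigl\{f_{\tau j}(v)=c(\tau j\,o(v))\bigr\}\supset E.$$
Put $h=\E(1_E|\F_{[k]\setminus\{j\}})$. By (L1) and (L2),
\begin{align*}
m_j\bigl(g\mapsto\PP(E\cap D_g)\bigr)&=m_j\bigl(g\mapsto\E(h1_{D_g})\bigr)=\E(h1_D)\\
&\ge\E(h1_E)=\E(h^2)\ge\PP(E)^2>0.
\end{align*}
Since $m_j$ is diffuse, $\PP(E\cap D_g)>0$ for infinitely many $g$. We take one which has not been chosen before. This completes the induction.

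The conditions in $E$ which belong to the empty word are deterministic, so they hold at every stage. They state that $f(v)=c(o(v))$ for every tuple $v=(b_{1,n_1},\dots,b_{k,n_k})$. For this tuple, $o(v)$ is the order of $(n_1,\dots,n_k)$. This proves property (2).
\end{proof}

To build a limit system we use the set
$$P=\{(S,j):j\in[k],\ S\subset[k]\setminus\{j\}\}.$$
The support of $p=(S,j)$ is $s(p)=S\cup\{j\}$. We declare that $q<(S,j)$ if either $s(q)\subset S$, or $q=(T,j)$ with $T\subsetneq S$. This is a partial order, and $q<p$ implies $s(q)\subset s(p)$. Given $\sigma$-algebras $\A_q$, we always write
$$\F_S=\bigvee_{s(q)\subset S}\A_q.$$
In particular, $\F_\emptyset$ is trivial. The following lemma says that passing to a limit along a mean preserves the Markov property.

\begin{lem}\label{lem-key}
Let $S\subset[k]$, let $(\A_q)_{s(q)\subset S}$ be a Markov family, and let $m$ be a mean on a countable set $V$. For $T\subset S$ put
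$$\partial_T=\F_T\vee\bigvee_{U\subsetneq T}\F_U^m,\qquad
\G_T=\F_S\vee\bigvee_{U\subset S,\ T\not\subset U}\F_U^m.$$
Then $\F_T^m\perp\G_T\mid\partial_T$ in $\F_S^m$.
\end{lem}

The proof is given in Appendix A.

\begin{prop}\label{p-2}
A limit system exists.
\end{prop}

\begin{proof}
Enumerate $P$ by increasing cardinality of the first coordinate. This enumeration is admissible. Along it we construct a Markov family $(\A_p)$, enlarging the probability space at each step. We also construct isomorphisms
$$\theta_{S,j}:\F_S^{m_j}\to\A_{(S,j)}$$
such that $\theta_{S,j}$ is the identity on $\F_S$ and extends $\theta_{T,j}$ for all $T\subsetneq S$.

Let $p=(S,j)$ be the next element. All $q<p$ have already been treated, and so $\F_S$ is defined. For $q<p$ define a sub-$\sigma$-algebra of $\F_S^{m_j}$ by
$$\A'_q=\begin{cases}\A_q&\text{if }s(q)\subset S,\\ \F_T^{m_j}&\text{if }q=(T,j),\ T\subsetneq S.\end{cases}$$

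We claim that $(\A'_q)_{q<p}$ is Markov. Enumerate first the $q$ with $s(q)\subset S$, in an admissible way, and then the pairs $(T,j)$ by increasing $|T|$. For the first group, condition \eqref{e-markov} holds by the induction hypothesis and Lemma \ref{lem-markov}(1). For $q=(T,j)$ we have $\A'_{<q}=\partial_T$, and every earlier member of the family is contained in $\G_T$. So condition \eqref{e-markov} holds by Lemma \ref{lem-key}. This proves the claim.

The family $(\A_q)_{q<p}$ is Markov as well. The identity maps and the maps $\theta_{T,j}$ are compatible isomorphisms $\A'_q\to\A_q$. By Lemma \ref{lem-markov}(2), they extend to an isomorphism
$$\bigvee_{q<p}\A'_q\to\A_{<p}.$$
Using this identification, form the relative product over $\A_{<p}$ of $\F_S^{m_j}$ and the space constructed so far. Let $\theta_{S,j}$ be the embedding of $\F_S^{m_j}$ in it, and let $\A_p$ be its image. Then $\theta_{S,j}$ has the required properties, and \eqref{e-markov} holds for $p$. This completes the construction.

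Finally, let $L_j$ be the map $L$ of Subsection 2.2, for the $\sigma$-algebra $\F_{[k]\setminus\{j\}}$ and the mean $m_j$, followed by $\theta_{[k]\setminus\{j\},j}$. Property (L1) is \eqref{e-L}. Property (L2) holds because this isomorphism is the identity on $\F_{[k]\setminus\{j\}}$. Property (L3) holds because it extends $\theta_{S,j}$, whose image lies in $\F_{S\cup\{j\}}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-E}]
Combine Propositions \ref{p-1} and \ref{p-2}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-D}]
Apply Theorem \ref{thm-E} to $f=1_H$. By property (1) and \eqref{e-crit},
$$\lambda(\{c:c(\sigma)=0\text{ for some }\sigma\})\le\sum_{\sigma\in\Sigma_k}\bigl(1-m_\sigma(H)\bigr)<1.$$
Hence the constant function $c=1$ has positive measure. The sets $B_j=\{b_{j,n}:n\in\N\}$ given by property (2) satisfy $B_1\times\cdots\times B_k\subset H$.
\end{proof}

\section{Proof of Theorem \ref{thm-A} and Theorem \ref{thm-B}}
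A mean $m$ on $G$ is called invariant if $m(x\mapsto u(gxh))=m(u)$ for all $u\in\ell^\infty(G)$ and $g,h\in G$. Every invariant mean is diffuse, since $G$ is infinite. A limit of the averages over $\Phi_N$ along a nonprincipal ultrafilter is an invariant mean. For $A\subset G$ put
$$H_A=\{(x_1,\dots,x_k)\in G^k:x_1\cdots x_k\in A\}.$$
If $m$ is invariant and $m_1=\cdots=m_k=m$, then the innermost integration already gives the constant $m(A)$. Therefore
\begin{equation}\label{e-inv}
m_\sigma(H_A)=m(A)\quad\text{for all }\sigma\in\Sigma_k.
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm-A}]
The first statement is the case $w=1$ of the second. Write $w=W\circ\pi$, where $\pi:G\to K$ is a homomorphism with dense image in a compact group and $W\ge0$ is continuous. We may assume that $W$ has Haar integral $1$.

Every invariant mean $m$ satisfies $m(W'\circ\pi)=\int_KW'$ for all $W'\in C(K)$, by uniqueness of the Haar measure. So the hypothesis gives an invariant mean $m$ with $m(1_Aw)>1-1/k!$. The functional $W'\mapsto m(1_A\cdot W'\circ\pi)$ is positive and is dominated by the Haar integral. Hence there is a measurable function $\psi:K\to[0,1]$ with
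$$m(1_A\cdot W'\circ\pi)=\int_K\psi W',\qquad W'\in C(K).$$

Put $W_1=W$. Let $W_2,\dots,W_k$ be continuous probability densities supported in a neighborhood $O$ of the identity of $K$. Define diffuse means on $G$ by $m_j(u)=m(u\cdot W_j\circ\pi)$. Let $i$ be the first letter of $\sigma\in\Sigma_k$, and put $g=x_1\cdots x_{i-1}$ and $h=x_{i+1}\cdots x_k$. By invariance of $m$,
$$m_i\bigl(x\mapsto1_A(gxh)\bigr)=\int_K\psi(\kappa)\,W_i\bigl(\pi(g)^{-1}\kappa\,\pi(h)^{-1}\bigr)\,d\kappa.$$
This is a continuous function of $(\pi(x_j))_{j\ne i}$. Each of the remaining means therefore acts as integration against $W_j$. It follows that
$$m_\sigma(H_A)=\int_{K^k}\psi(\kappa_1\cdots\kappa_k)\prod_{j=1}^kW_j(\kappa_j)\,d\kappa_1\cdots d\kappa_k$$
for every $\sigma$. Since $W$ is uniformly continuous, the right side tends to $\int_K\psi W=m(1_Aw)$ as $O$ shrinks. So $H_A$ satisfies \eqref{e-crit} for small $O$, and Theorem \ref{thm-D} gives the result.
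\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-B}]
The invariant means form a compact convex set, and one of them gives $A$ measure $\delta$. By Bauer's maximum principle, there is an extreme invariant mean $m$ with $m(A)\ge\delta$. Let $e\in F_1\subset F_2\subset\cdots$ be finite sets with union $G$, and put $A_n=F_nAF_n$.

We claim that $m(A_n)\to1$. Define $m'(u)=\lim_nm(u1_{A_n})$. This is a positive functional with $m'\le m$. It is invariant, because for fixed $g,h$ the increasing sequences $(A_n)$ and $(gA_nh)$ are cofinal in each other. Since $m$ is extreme, $m'=\alpha m$ with $\alpha=\lim_nm(A_n)$. But $m'(A)=m(A)>0$, so $\alpha=1$. This proves the claim.

Put
$$r=\lceil\delta k!\rceil,\qquad\eta=\frac{\delta k!-r+1}{k!}>0,$$
and fix $n$ with $k!(1-m(A_n))<\eta$. Color $G$ by $C=(F_n\times F_n)\cup\{*\}$ as follows. The elements of $A$ get the color $(e,e)$. An element of $A_n\setminus A$ gets some color $(g,h)$ such that it lies in $gAh$. All other elements get the color $*$. Let $f(x_1,\dots,x_k)$ be the color of $x_1\cdots x_k$, and let $\lambda$ be given by Theorem \ref{thm-E} with all $m_j=m$.

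Let $R(c)$ be the number of $\sigma$ with $c(\sigma)=(e,e)$. By \eqref{e-inv},
$$\delta k!\le\int R\,d\lambda\le r-1+k!\,\lambda(R\ge r).$$
So $\lambda(R\ge r)\ge\eta$. Again by \eqref{e-inv}, the functions $c$ which take the value $*$ have measure at most $k!(1-m(A_n))<\eta$. Hence some $c$ with $\lambda(\{c\})>0$ omits the value $*$ and satisfies $R(c)\ge r$. Put $(g_\sigma,h_\sigma)=c(\sigma)$. The sequences given by Theorem \ref{thm-E}(2) have the required properties.
\end{proof}

\begin{rem}
The proof of Theorem \ref{thm-D} uses only the marginals of $\lambda$. To answer Question \ref{q} by this method, one would have to show that, for $f=1_{H_A}$, the constant function $c=1$ has positive measure whenever $m(A)>0$. This needs information on how the different orders are correlated, and we do not prove it.
\end{rem}

\section{Proof of Theorem \ref{thm-C}}
\begin{proof}[Proof of Theorem \ref{thm-C}]
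Let $m$ be a limit of the measures $\frac1N\sum_{n=1}^N\nu^{*n}$ along a nonprincipal ultrafilter, chosen so that $m(A)>1-1/k!$. For every $u\in\ell^\infty(G)$,
\begin{equation}\label{e-stat}
\sum_{s\in G}\nu(s)\,m\bigl(x\mapsto u(sx)\bigr)=m(u)=\sum_{s\in G}\nu(s)\,m\bigl(x\mapsto u(xs)\bigr).
\end{equation}

We first show that $m$ is diffuse. The function $a(g)=m(\{g\})$ is summable, and $a(g)=\sum_s\nu(s)a(s^{-1}g)$. If $a\ne0$, then $a$ attains its maximum on a nonempty finite set $M$. For each $s$ in the support of $\nu$ we have $s^{-1}M\subset M$, and hence $s^{-1}M=M$. Then the support of $\nu$ generates a finite subgroup, which is a contradiction.

Take $m_1=\cdots=m_k=m$. We show by induction on $k\ge1$ that $m_\sigma(H_A)=m(A)$ for every $\sigma\in\Sigma_k$. The case $k=1$ is trivial. Let $k\ge2$, and let $j$ be the last letter of $\sigma$. Denote by $u(v)$ the result of the first $k-1$ integrations of $1_{H_A}$ when $x_j=v$. Thus $m_\sigma(H_A)=m(u)$, and $u(e)=m(A)$ by the induction hypothesis.

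If $j>1$, then replacing $v$ by $sv$ has the same effect on $x_1\cdots x_k$ as replacing $x_{j-1}$ by $x_{j-1}s$. Means commute with uniformly convergent sums. So \eqref{e-stat}, applied in the variable $x_{j-1}$, gives
$$u(v)=\sum_s\nu(s)u(sv).$$
If $j=1$, we use the variable $x_2$ instead and obtain $u(v)=\sum_s\nu(s)u(vs)$. In both cases $\int u\,d\nu^{*n}=u(e)$ for all $n$. Hence $m(u)=u(e)=m(A)$.

Therefore $H_A$ satisfies \eqref{e-crit}, and Theorem \ref{thm-D} completes the proof.
\end{proof}

\appendix
\section{Proof of Lemma \ref{lem-key}}
Fix $T\subset S$ and a Markov family $(\A_q)_{s(q)\subset S}$. We first represent the conditional expectation on $\F_T$ as an average of slices.

\begin{lem}\label{lem-slice}
Let $(\psi_i)$ be a countable family of functions such that $|\psi_i|\le1$ and $\psi_i$ is $\F_{U_i}$-measurable, where $U_i\subset S$. There are a probability space $(Z,\rho)$ and jointly measurable families $(\psi_i^z)_{z\in Z}$ such that
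\begin{itemize}
\item[(1)] $|\psi_i^z|\le1$ and $\psi_i^z$ is $\F_{U_i\cap T}$-measurable;
\item[(2)] for every finite set $I$ of indices,
$$\E\Bigl(\prod_{i\in I}\psi_i\,\Big|\,\F_T\Bigr)=\int_Z\prod_{i\in I}\psi_i^z\,d\rho(z).$$
\end{itemize}
\end{lem}

\begin{proof}
Take an admissible enumeration which lists the $q$ with $s(q)\subset T$ first. Choose countably generated $\B_q\subset\A_q$ such that each $\psi_i$ is measurable with respect to $\bigvee_{s(q)\subset U_i}\B_q$.

Now go backwards through the enumeration. At $q$, enlarge the $\B_r$ with $r<q$, keeping them countably generated, so that $\E(b|\A_{<q})$ is measurable with respect to $\bigvee_{r<q}\B_r$ for all $b\in L^\infty(\B_q)$. The later steps do not change $\B_q$. At the end, let $Y_q$ be a real random variable which generates $\B_q$.

By Lemma \ref{lem-markov}(1), the conditional law of $Y_q$ given all the earlier $\sigma$-algebras $\A_r$ is a Borel function of $(Y_r)_{r<q}$. Using the inverse distribution function, write it as the law of $F_q((Y_r)_{r<q},z_q)$, where $F_q$ is Borel and $z_q$ is uniform on $[0,1]$. Let $(Z,\rho)$ be the product of copies of $[0,1]$ indexed by the $q$ with $s(q)\not\subset T$. For $z\in Z$ define recursively
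$$Y_q^z=\begin{cases}Y_q&\text{if }s(q)\subset T,\\ F_q\bigl((Y_r^z)_{r<q},z_q\bigr)&\text{otherwise.}\end{cases}$$
The conditional law of $(Y_q)_q$ given $\F_T$ is the law of $(Y_q^z)_q$ under $\rho$. Since $r<q$ implies $s(r)\subset s(q)$, induction shows that $Y_q^z$ is $\F_{s(q)\cap T}$-measurable for each $z$.

Write $\psi_i$ as a Borel function of $(Y_q)_{s(q)\subset U_i}$ which is bounded by $1$. Define $\psi_i^z$ by substituting $Y_q^z$ for $Y_q$. Then (1) and (2) hold.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem-key}]
Let $\mathcal U=\{U\subset S:T\not\subset U\}$. Note that $\partial_T$ is contained in both $\F_T^m$ and $\G_T$. Consider the products
$$h\prod_{U\in\mathcal U}L\psi_U,\qquad h\in L^\infty(\F_S),\quad\psi_U\in\ell^\infty(V,\F_U),$$
with $h$ and all $\psi_U(v)$ bounded by $1$. They span a dense subspace of $L^2(\G_T)$. So it suffices to show that the conditional expectation of each of them on $\F_T^m$ is $\partial_T$-measurable. By \eqref{e-cond}, this conditional expectation is $L\varphi$, where
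$$\varphi(v)=\E\Bigl(h\prod_{U\in\mathcal U}\psi_U(v)\,\Big|\,\F_T\Bigr).$$
If $T=\emptyset$, then $\mathcal U$ is empty and $L\varphi$ is constant. Assume from now on that $T\ne\emptyset$.

Since $V$ is countable, Lemma \ref{lem-slice} applies to $h$ and all the $\psi_U(v)$ at once. It gives
$$\varphi(v)=\int_Zh^z\prod_{U\in\mathcal U}\psi_U(v)^z\,d\rho(z).$$
The function $h^z$ can be approximated in $L^2(\PP\times\rho)$ by linear combinations of functions $h_0\,\xi(z)$, where $h_0$ is $\F_T$-measurable and $|h_0|,|\xi|\le1$. This approximates $\varphi(v)$ in $L^2$, uniformly in $v$. By \eqref{e-norm} and linearity, we may therefore assume that $\varphi(v)=h_0\varphi_0(v)$, where
$$\varphi_0(v)=\int_Z\xi(z)\prod_{U\in\mathcal U}\psi_U(v)^z\,d\rho(z).$$
As $h_0$ is $\partial_T$-measurable, it remains to treat $L\varphi_0$.

Fix $N\in\N$ and $v\in V$. Replace the last integral by its average over $N$ independent samples from $\rho$. The expected square of the $L^2$ error is at most $1/N$. Hence there are points $z_1(v),\dots,z_N(v)\in Z$ with
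$$\Bigl\|\varphi_0(v)-\frac1N\sum_{i=1}^N\xi(z_i(v))\prod_{U\in\mathcal U}\psi_U(v)^{z_i(v)}\Bigr\|_2\le N^{-1/2}.$$
By \eqref{e-norm}, the function $L\varphi_0$ is within $N^{-1/2}$ in $L^2$ of
$$\frac1N\sum_{i=1}^NL\bigl(v\mapsto\xi(z_i(v))\bigr)\prod_{U\in\mathcal U}L\bigl(v\mapsto\psi_U(v)^{z_i(v)}\bigr).$$
In each summand, the first factor is $\F_\emptyset^m$-measurable, and the factor indexed by $U$ is $\F_{U\cap T}^m$-measurable. Both $\emptyset$ and $U\cap T$ are proper subsets of $T$. So the whole sum is $\partial_T$-measurable. Letting $N\to\infty$ shows that $L\varphi_0$ is $\partial_T$-measurable, and the lemma follows.
\end{proof}

\end{document}
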